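\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\divisor}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Transcendence of values of the Tschakaloff function in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_q(z)=\sum_{n\geq 0}q^{n(n-1)/2}z^n$ be the Tschakaloff function. It is an old open problem to show that $T_q(\alpha)$ is transcendental when $1/q$ is an integer and $\alpha$ is a nonzero rational number. We solve this problem over function fields of every characteristic $p>0$. We also treat algebraic points: i) for odd $p$ we prove that $T_q(\alpha)$ is transcendental whenever one explicit Wronskian is nonzero, with no restriction on the heights of $q$ and $\alpha$, and ii) for the analogous series with exponents of degree at least three we prove transcendence at all algebraic points with nonzero coordinates and base of absolute value less than one. The proofs combine Cartier operators with the product formula.
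\end{abstract}

\section{Introduction}
For $0<|q|<1$ the Tschakaloff function, or partial theta function, is the entire function
\[
T_q(z):=\sum_{n=0}^\infty q^{\binom n2}z^n .
\]
It satisfies $T_q(z)=1+zT_q(qz)$. The monomial substitution $(z,q)\mapsto(qz,q)$ is unipotent, so Mahler's method does not apply. The transcendence of the values of $T_q$ is thus a basic case of Mahler's problem \cite{Mahler} on more general functional equations (see the introduction of \cite{KRVZ}).

Over the complex numbers little is known. Suppose that $1/q$ is an integer and that $\alpha\neq0$ is rational. Tschakaloff \cite{Tschakaloff} proved in 1921 that $T_q(\alpha)$ is irrational, and there are linear independence results for several points and derivatives (see e.g.\ \cite{Skolem} and \cite{DKP}). B\'ezivin \cite{Bezivin} proved that $T_q(\alpha)$ is not quadratic. His result was extended to more rational bases in \cite{Choulet} and \cite{KRVZ}, but for a general rational base even irrationality is open. Transcendence is known at the special points where $T_q(\alpha)$ reduces to a theta constant, by Nesterenko's theorem (see \cite{Nesterenko} and \cite{Bertrand}).

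One may ask the same question over a function field of characteristic $p$. When $\alpha$ and $q$ are multiplicatively dependent, $T_q(\alpha)$ is an explicit series with constant coefficients in a root of $q$. Such series can be treated by Christol's theorem \cite{Christol} (see \cite{Allouche-Thakur} for theta constants, and also \cite{Voloch-modular}). For multiplicatively independent $\alpha$ and $q$ we know of no transcendence result in the literature. In this article we prove transcendence in the whole of Tschakaloff's range, that is, for integral bases and rational points. We also prove it for a large class of algebraic pairs $(\alpha,q)$.

\subsection{Main results and outline}
Let $\CC$ be the completion of an algebraic closure of $\F_p(\!(t)\!)$. The words \emph{algebraic} and \emph{transcendental} always refer to the field $\F_p(t)$. We put $\theta=1/t$, so that polynomials in $\theta$ take the place of the integers.

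\begin{theorem}\label{t: basic}
Let $\F\subset\CC$ be a finite field, let $A\in\F[\theta]$ be nonconstant, and put $q=1/A$. Then $T_q(\alpha)$ is transcendental for every nonzero $\alpha\in\F(\theta)$.
\end{theorem}

This is a special case of a statement about linear recurrences. By a \emph{global field} we mean an infinite, finitely generated subfield $K\subset\CC$ whose elements are algebraic. The absolute value of $\CC$ determines a place of $K$, which we call $v$.

\begin{theorem}\label{t: recurrences}
Let $K$ be a global field and let $q\in K^\times$ have $v$ as its only zero. Let $(a_n)_{n\geq0}$ be a nonzero linear recurrence sequence in $K$. Assume that its characteristic roots are nonzero and that no two distinct roots have their quotient in $q^{\Z}$. Then $\sum_{n\geq0}a_nq^{\binom n2}$ is transcendental.
\end{theorem}

Write $\partial^{(k)}$ for the $k$-th Hasse derivative in $z$, so that $\partial^{(k)}z^n=\binom nk z^{n-k}$.

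\begin{corollary}\label{c: combinations}
Let $K$ and $q$ be as in Theorem \ref{t: recurrences}.
\begin{enumerate}
\item If $\alpha_1,\dots,\alpha_m\in K^\times$ are distinct modulo $q^{\Z}$, then every nontrivial $K$-linear combination of the values $\partial^{(k)}T_q(\alpha_i)$, with $k\geq0$ and $1\leq i\leq m$, is transcendental.
\item If $\alpha\in K^\times$ and $\alpha^2\notin q^{\Z}$, then the Jacobi theta value $\sum_{n\in\Z}q^{\binom n2}\alpha^n$ is transcendental.
\end{enumerate}
\end{corollary}

For arbitrary algebraic $q$ we replace the hypothesis on zeros by the following condition.

\begin{definition}\label{d: regular}
Let $p$ be odd. A pair $(\alpha,q)$ of nonzero elements of a global field $K$ is \emph{regular} in $K$ if the $p$ elements
\[
q^{\binom j2}\alpha^j,\qquad 0\leq j<p,
\]
are linearly independent over $K^p$. Equivalently, their Wronskian is nonzero.
\end{definition}

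\noindent A pair is regular as soon as $K$ has a place $w$ with $p\mid w(q)$ and $p\nmid w(\alpha)$, because the $p$ elements then have distinct valuations modulo $p$. For instance, it is enough that $\alpha$ has a simple zero or pole at which $q$ is a unit.

\begin{theorem}\label{t: regular}
Let $p$ be odd and let $(\alpha,q)$ be regular in some global field, with $|q|<1$. Then $\partial^{(k)}T_q(\alpha)$ is transcendental for every $k\geq0$.
\end{theorem}

For example, Theorem \ref{t: regular} applies to $\alpha=\theta-1$ and $q=\theta^{N-1}/(\theta+1)^N$ for every $N\geq1$. For large $N$ the numerator and denominator of this base are of nearly the same size. Rational bases of this shape lie outside the range of the irrationality results in \cite{KRVZ}.

Finally, the Tschakaloff function is the case $d=2$ of the series
\[
f_d(z_1,\dots,z_d):=\sum_{n=0}^\infty z_1^{\binom n1}z_2^{\binom n2}\cdots z_d^{\binom nd},
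\]
which solves the unipotent equation $f_d(z_1,\dots,z_d)=1+z_1f_d(z_1z_2,\dots,z_{d-1}z_d,z_d)$. For $d\geq3$ no additional hypothesis is needed.

\begin{theorem}\label{t: higher degree}
Let $d\geq3$ and let $\alpha_1,\dots,\alpha_d\in\CC^\times$ be algebraic, with $|\alpha_d|<1$. Then $f_d(\alpha_1,\dots,\alpha_d)$ is transcendental.
\end{theorem}

All of the proofs start from the fact that the higher derivatives of an algebraic Laurent series lie in one finite extension. This is the principle behind the transcendence criterion in \cite[Theorem 4.1]{Kramer-Miller}. We use it in an equivalent form, for Cartier operators, which is recalled in \S\ref{s: cartier}. It is then applied in three ways.

\paragraph{From nonvanishing to transcendence.}
In \S\ref{s: recurrences} we consider the $K$-vector space of all sums $\sum a_nq^{\binom n2}$ with prescribed characteristic roots. We show that such a sum vanishes only if the sequence $(a_n)$ does. We then show that the Cartier operators turn one sum into arbitrarily many linearly independent ones. These cannot all lie in a finite extension of $K$.

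\paragraph{Isolating a residue class.}
For a regular pair the Cartier operators separate the terms of $T_q(\alpha)$ according to the class of $n$ modulo $p^e$. In \S\ref{s: regular} we use this to produce infinitely many distinct elements in an orbit that would be finite if the value were algebraic.

\paragraph{Exterior products.}
In \S\ref{s: higher} we prove a criterion for sums of elements of a finitely generated multiplicative group. We remove the initial terms of the sum by taking an exterior product. An averaging argument finds a place to cut the series at which the next term dominates, and the product formula gives a contradiction.

\subsection{Further questions}
We do not prove that $T_q(\alpha)$ is transcendental for \emph{all} algebraic pairs. Theorem \ref{t: recurrences} covers the multiplicatively dependent pairs, since these lie in a field $\F(x)$ with $q$ a power of $x$. It also covers every pair for which $q$ has a single zero in $\F_p(\alpha,q)$. Among the other pairs, we leave open those that are not regular, and the case $p=2$. One example is $\alpha=1/t$ and $q=t+t^2$, where $1+\alpha=q\alpha^2$.

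It is also natural to ask about the $q$-exponential function. Our argument does not extend to it, because differentiating the denominators $(1-q)\cdots(1-q^n)$ leads to sums for which we have no nonvanishing theorem.

\section{Cartier operators on global fields}\label{s: cartier}
Let $K$ be a global field. We normalize each place $w$ of $K$ so that $w(K^\times)=\Z$. We write $K_v$ for the closure of $K$ in $\CC$, and we keep the letter $v$ for the extension of $v$ to $\CC$. Throughout, $S=p^e$ is a power of $p$. The field of $S$-th powers in $K$ is written $K^S$, and the space of $S$-tuples is written $K^{\oplus S}$.

\subsection{Coordinates over the field of $S$-th powers}
Let $\pi\in K$ be a uniformizer at $v$. Let $L$ be either $K_v$ or a global field with $K\subset L\subset K_v$. Then $[L:L^p]=p$ and $\pi\notin L^p$, so $1,\pi,\dots,\pi^{S-1}$ is a basis of $L$ over $L^S$. It follows that every basis of $K$ over $K^S$ is also a basis of $L$ over $L^S$.

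\begin{definition}
Fix $x\in K\setminus K^p$. For $f\in K_v$ we define $\Lambda_{S,r}(f)\in K_v$ by
\[
f=\sum_{r=0}^{S-1}x^r\Lambda_{S,r}(f)^S ,
\]
and we put $\Lambda_S(f)=(\Lambda_{S,r}(f))_{0\leq r<S}\in K_v^{\oplus S}$.
\end{definition}

\begin{lemma}\label{l: coordinates}
The following hold.
\begin{enumerate}
\item The map $\Lambda_S$ is additive, injective and continuous, and $\Lambda_S(g^Sf)=g\Lambda_S(f)$. The operator $\Lambda_{p^e,0}$ is the $e$-th iterate of $\Lambda_{p,0}$.
\item If $f\in K_v$ is algebraic, then $\Lambda_S(f)\in K(f)^{\oplus S}$.
\item Elements $f_1,\dots,f_m\in K^\times$ are linearly independent over $K^S$ if and only if the vectors $\Lambda_S(f_i)$ are linearly independent over $K$. This is the case if the $v(f_i)$ are distinct modulo $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Continuity holds because $K_v$ is finite dimensional over the complete field $K_v^S$. The rest of (1) follows from the uniqueness of the coordinates. For (2), note that $1,x,\dots,x^{S-1}$ is a basis of $L=K(f)$ over $L^S$. The equivalence in (3) follows from (1) and (2). Finally, if the $v(f_i)$ are distinct modulo $S$, then the nonzero terms of a sum $\sum g_i^Sf_i$ have distinct valuations and cannot cancel.
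\end{proof}

\subsection{Bounding the poles}
The next lemma is the estimate used in Speyer's geometric proof of Christol's theorem (see \cite{Bridy}).

\begin{lemma}\label{l: poles}
There are a constant $c>0$ and a finite set of places $\Sigma_x$, depending only on $K$ and $x$, with the following properties. For every $f\in K$, every $S$ and $r$, and every place $w$ of $K$,
\[
w(\Lambda_{S,r}(f))\geq \frac{w(f)}{S}-c.
\]
Moreover, if $w\notin\Sigma_x$ and $w(f)\geq0$, then $w(\Lambda_{S,r}(f))\geq0$.
\end{lemma}
\begin{proof}
Let $\Car$ be the Cartier operator on the differentials of $K$ and put $\eta=dx/x$. Recall that $\Car(g^p\omega)=g\Car(\omega)$, and that $\Car(x^i\eta)$ equals $x^{i/p}\eta$ if $p\mid i$ and is zero otherwise. Hence
\[
\Car^e(x^{-r}f\eta)=\Lambda_{S,r}(f)\,\eta.
\]
The operator $\Car$ is given by the same formulas in a uniformizer at $w$, so $w(\Car\omega)+1\geq (w(\omega)+1)/p$. Applying this $e$ times gives
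\[
w(\Lambda_{S,r}(f))+w(\eta)+1\geq\frac{w(f)-r\,w(x)+w(\eta)+1}{S}.
\]
We may therefore take $c=\max_w\big(|w(x)|+2|w(\eta)+1|\big)$, and let $\Sigma_x$ be the set of zeros and poles of $x$ and $\eta$. If $w\notin\Sigma_x$ and $w(f)\geq0$, the inequality shows that the integer $w(\Lambda_{S,r}(f))$ exceeds $-1$.
\end{proof}

\begin{corollary}[Christol]\label{c: finite orbit}
If $f\in K_v$ is algebraic, then the elements $\Lambda_{S,r}(f)$, for all $S$ and $r$, form a finite set.
\end{corollary}
\begin{proof}
Replacing $K$ with $K(f)$ changes neither $K_v$ nor the operators. By Lemma \ref{l: poles} all of the $\Lambda_{S,r}(f)$ then lie in one Riemann--Roch space, which is a finite dimensional space over a finite field.
\end{proof}

\section{Tschakaloff series attached to linear recurrences}\label{s: recurrences}
In this section $K$ and $q$ are as in Theorem \ref{t: recurrences}. Fix a monic polynomial $\chi\in K[X]$ with $\chi(0)\neq0$, no two distinct roots of which have their quotient in $q^{\Z}$. Let $K'\subset\CC$ be its splitting field over $K$.

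Let $\sigma$ be the shift operator on sequences, $(\sigma a)_n=a_{n+1}$. We define $V$ to be the $K$-vector space of sequences $(a_n)_{n\geq0}$ in $K$ that are killed by some power of $\chi(\sigma)$. If $N$ is a power of $p$ and $\beta\neq0$, then $(\sigma-\beta)^N=\sigma^N-\beta^N$. The kernel of this operator consists of the sequences $\psi(n)\beta^n$ with $\psi$ of period $N$. Thus every nonzero $a\in V$ can be written as
\begin{equation}\label{eq: decomposition}
a_n=\sum_{i=1}^m\varphi_i(n)\alpha_i^n,
\end{equation}
where the $\alpha_i$ are distinct roots of $\chi$ and the $\varphi_i$ are nonzero $K'$-valued functions with a common $p$-power period $N$. In particular $v(a_n)$ is bounded below by a linear function of $n$, and we obtain a $K$-linear map
\[
F:V\to K_v,\qquad F(a)=\sum_{n=0}^\infty a_nq^{\binom n2}.
\]

\subsection{A nonvanishing result}
The following proposition is a function field version of the linear independence theorems of Tschakaloff and Skolem. The device of applying difference operators to the normalized tails of the series is taken from the work in characteristic zero (see \cite{Bezivin}, \cite{Choulet} and \cite[\S\S2--3]{KRVZ}).

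\begin{proposition}\label{p: injective}
The map $F$ is injective.
\end{proposition}
\begin{proof}
Suppose that $a\neq0$ and $F(a)=0$. Write $a$ as in \eqref{eq: decomposition}, ordered so that $\mu=v(\alpha_1)$ is the least of the $v(\alpha_i)$. Consider the tails
\[
\rho_n=q^{-\binom n2}\sum_{k\geq n}a_kq^{\binom k2}.
\]
Since $F(a)=0$, we have
\begin{equation}\label{eq: finite form}
\rho_n=-\sum_{k<n}a_kq^{\binom k2-\binom n2}\in K.
\end{equation}
Since $\binom{n+k}2=\binom n2+\binom k2+nk$, we also have
\begin{equation}\label{eq: expansion}
\rho_n=\sum_{k\geq0}\sum_{i=1}^m\rho^{i,k}_n,\qquad\text{where}\quad
\rho^{i,k}_n=q^{\binom k2}\alpha_i^k\,\varphi_i(n+k)\,(\alpha_iq^k)^n.
\end{equation}
The quantity $\binom k2v(q)+k\mu$ is bounded below. Hence there is a constant $c_0$ such that
\begin{equation}\label{eq: term bound}
v(\rho_n^{i,k})\geq(\mu+kv(q))n-c_0\qquad\text{for all }i,k,n.
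\end{equation}

We first bound the poles of $\rho_n$. At $v$ we have $v(\rho_n)\geq\mu n-c_0$. At a place $w\neq v$ of $K$ we have $w(q^{-1})\geq0$ by hypothesis, so \eqref{eq: finite form} gives $w(\rho_n)\geq\min_{k<n}w(a_k)$. By \eqref{eq: decomposition}, the poles of the $a_k$ lie in a fixed finite set and their orders grow at most linearly. We conclude that there are effective divisors $E$ and $E_0$ of $K'$ with
\[
\divisor(\rho_n)\geq-nE-E_0\qquad\text{whenever }\rho_n\neq0.
\]
Let $W$ be the set of sequences in $K'$ that satisfy an inequality of this form, with the same $E$ and some $E_0$. Then $W$ is a $K'[\sigma]$-module containing $\rho$. A nonzero function has as many zeros as poles, so every $y\in W$ satisfies
\begin{equation}\label{eq: liouville}
v(y_n)\leq n\deg E+O(1)\qquad\text{whenever }y_n\neq0,
\end{equation}
where the implied constant depends on $y$.

Now fix $J\geq0$ with $\mu+Jv(q)>\deg E$, and define
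\[
D(X)=\prod_{\substack{1\leq i\leq m,\ 0\leq k\leq J\\ (i,k)\neq(1,J)}}(X-\alpha_iq^k)^N\in K'[X].
\]
The operator $D(\sigma)$ kills $\rho^{i,k}$ for each pair $(i,k)$ in the product. By our assumption on $\chi$, the elements $\alpha_iq^k$ are pairwise distinct. Thus $D$ is prime to $X-\alpha_1q^J$, and $D(\sigma)$ acts bijectively on the kernel of $(\sigma-\alpha_1q^J)^N$. It therefore sends $\rho^{1,J}$ to a sequence $\psi(n)(\alpha_1q^J)^n$ with $\psi$ periodic and nonzero. Put $y=D(\sigma)\rho\in W$. From \eqref{eq: expansion} and \eqref{eq: term bound} we get
\[
v\big(y_n-\psi(n)(\alpha_1q^J)^n\big)\geq(\mu+(J+1)v(q))n-O(1).
\]
Let $n$ tend to infinity in a residue class on which $\psi$ is nonzero. Then $y_n\neq0$ for large $n$, and $v(y_n)=(\mu+Jv(q))n+O(1)$. This contradicts \eqref{eq: liouville}.
\end{proof}

\subsection{The action of the Cartier operators}
Fix any $x\in K\setminus K^p$. For $a\in V$ and $0\leq r<S$ we define a sequence $a^{S,r}$ in $K$ by
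\[
a^{S,r}_n=q^{-\binom n2}\,\Lambda_{S,r}\big(a_nq^{\binom n2}\big)^S .
\]

\begin{lemma}\label{l: stable}
We have $a^{S,r}\in V$ and $F(a^{S,r})=\Lambda_{S,r}(F(a))^S$.
\end{lemma}
\begin{proof}
The map $P(f)=\Lambda_{S,r}(f)^S$ is continuous and $K^S$-linear. Choose a power $N$ of $p$ such that $pS\mid N$ and $\chi(\sigma)^Na=0$. If $\chi=\sum c_jX^j$, then $\chi^N=\sum c_j^NX^{jN}$. The integer
\[
\binom{n+jN}2-\binom n2=njN+\frac{jN(jN-1)}2
\]
is divisible by $S$, also when $p=2$. Therefore $a^{S,r}_{n+jN}=q^{-\binom n2}P\big(a_{n+jN}q^{\binom n2}\big)$. Since $c_j^N\in K^S$, we obtain
\[
\sum_jc_j^Na^{S,r}_{n+jN}=q^{-\binom n2}P\Big(q^{\binom n2}\sum_jc_j^Na_{n+jN}\Big)=0.
\]
Thus $a^{S,r}\in V$. The formula for $F(a^{S,r})$ follows by applying $P$ to $F(a)$ term by term.
\end{proof}

\begin{lemma}\label{l: rank}
Let $a\in V$ be nonzero and let $h\geq1$. For $S$ sufficiently large, the sequences $a^{S,r}$ with $0\leq r<S$ span a $K$-vector space of dimension at least $h$.
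\end{lemma}
\begin{proof}
Put $u_n=a_nq^{\binom n2}$. As $\chi(0)\neq0$, infinitely many $u_n$ are nonzero, and $v(u_n)\to\infty$. We can therefore choose nonzero terms $u_{n_1},\dots,u_{n_h}$ with distinct valuations. For large $S$ these valuations are distinct modulo $S$. By Lemma \ref{l: coordinates} the matrix $(\Lambda_{S,r}(u_{n_j}))_{r,j}$ then has rank $h$. Raising its entries to the $S$-th power and rescaling its columns does not change the rank, and yields the matrix $(a^{S,r}_{n_j})_{r,j}$.
\end{proof}

\subsection{Proof of Theorem \ref{t: recurrences} and its consequences}

\begin{proof}[Proof of Theorem \ref{t: recurrences}]
Take $\chi$ to be the characteristic polynomial of $a$, so that $a\in V$. Suppose that $F(a)$ is algebraic and put $L=K(F(a))$. By Lemma \ref{l: stable} and Lemma \ref{l: coordinates}, the map $F$ sends every $a^{S,r}$ into $L$. By Proposition \ref{p: injective}, these sequences span a $K$-vector space of dimension at most $[L:K]$. This contradicts Lemma \ref{l: rank} with $h=[L:K]+1$.
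\end{proof}

\begin{proof}[Proof of Theorem \ref{t: basic}]
In $K=\F(\theta)$ the only zero of $q=1/A$ is the place $\theta=\infty$, which is $v$. Apply Theorem \ref{t: recurrences} to $a_n=\alpha^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: combinations}]
The combination $\sum c_{i,k}\partial^{(k)}T_q(\alpha_i)$ is the sum attached to the sequence $a_n=\sum c_{i,k}\binom nk\alpha_i^{n-k}$, whose characteristic roots are among the $\alpha_i$. The sequences $\binom nk\alpha_i^{n-k}$ form Jordan chains for $\sigma$ with distinct eigenvalues $\alpha_i$, so they are linearly independent. Hence $a\neq0$, and (1) follows. For (2), the theta value equals $T_q(\alpha)+T_q(q/\alpha)-1$, and $\alpha$ and $q/\alpha$ are distinct modulo $q^{\Z}$.
\end{proof}

\section{Values at regular pairs}\label{s: regular}
In this section $p$ is odd, $K$ is any global field, and $\alpha,q\in K^\times$ satisfy $v(q)>0$.

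\subsection{The case where the base is a $p$-th power}

\begin{proposition}\label{p: base case}
If $q\in K^p$ and $\alpha\notin K^p$, then $T_q(\alpha)$ is transcendental.
\end{proposition}
\begin{proof}
We use the operators of \S\ref{s: cartier} with $x=\alpha$. For $e\geq0$ put
\[
\tau_e=\sum_{n=0}^\infty\alpha^nq^{n(p^en-1)/2},
\]
so that $\tau_0=T_q(\alpha)$. The exponents of $q$ are integers because $p$ is odd. Since $q\in K^p$, the $n$-th term of $\tau_e$ lies in $\alpha^nK^p$. Thus $\Lambda_{p,0}$ kills the terms with $p\nmid n$ and takes the $p$-th root of the others. This gives $\Lambda_{p,0}(\tau_e)=\tau_{e+1}$, and so $\tau_e=\Lambda_{p^e,0}(\tau_0)$.

For large $e$ the valuations of the terms of $\tau_e$ increase strictly with $n$, so that
\[
v(\tau_e-1)=v(\alpha)+\frac{p^e-1}{2}\,v(q).
\]
Hence the $\tau_e$ form an infinite set. By Corollary \ref{c: finite orbit}, $\tau_0$ is transcendental.
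\end{proof}

\subsection{Dissection modulo $p$}
Let $\varphi:\Z_{\geq0}\to\F_p$ be a function whose period is a power of $p$. We put
\[
u_n=q^{\binom n2}\alpha^n\quad(n\in\Z),\qquad T_q(\alpha;\varphi)=\sum_{n=0}^\infty\varphi(n)u_n.
\]
For $0\leq j<p$ we define $\alpha_j=\alpha q^{j+(p-1)/2}$ and $\varphi_j(m)=\varphi(j+pm)$. A comparison of exponents shows that
\begin{equation}\label{eq: term dissection}
u_{j+pm}=u_j\cdot\Big(q^{p\binom m2}\alpha_j^m\Big)^p .
\end{equation}
Summing over $j$ and $m$, and using $\varphi^p=\varphi$, we obtain
\begin{equation}\label{eq: dissection}
T_q(\alpha;\varphi)=\sum_{j=0}^{p-1}u_j\cdot T_{q^p}(\alpha_j;\varphi_j)^p .
\end{equation}

\begin{lemma}\label{l: dissection}
Assume that $(\alpha,q)$ is regular in $K$, and let $0\leq j<p$.
\begin{enumerate}
\item We have $\alpha_j\notin K^p$, and the pair $(\alpha_j,q^p)$ is regular in $K$.
\item If $T_q(\alpha;\varphi)$ is algebraic, then so is $T_{q^p}(\alpha_j;\varphi_j)$.
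\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq: term dissection} the line $u_nK^p$ depends only on $n$ modulo $p$. By regularity, different classes give different lines. As $p$ is odd, it follows that
\[
u_{j+1}/u_{j-1}=\alpha^2q^{2j-1}=\alpha_j^2/q^p
\]
is not in $K^p$. Thus $\alpha_j\notin K^p$, and $1,\alpha_j,\dots,\alpha_j^{p-1}$ is a basis of $K$ over $K^p$. Multiplying its members by powers of $q^p$ gives another basis. This proves (1).

For (2), we apply $\Lambda_p$ to \eqref{eq: dissection}, with any choice of $x$:
\[
\Lambda_p\big(T_q(\alpha;\varphi)\big)=\sum_{j=0}^{p-1}T_{q^p}(\alpha_j;\varphi_j)\,\Lambda_p(u_j).
\]
By Lemma \ref{l: coordinates} the left side has algebraic entries, and the vectors $\Lambda_p(u_j)$ form a basis of $K^{\oplus p}$. Solving this linear system shows that each $T_{q^p}(\alpha_j;\varphi_j)$ is algebraic.
\end{proof}

\subsection{Proof of Theorem \ref{t: regular}}
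We have $\partial^{(k)}T_q(\alpha)=\alpha^{-k}T_q(\alpha;\varphi)$ with $\varphi(n)=\binom nk\bmod p$. This function is nonzero, and by Lucas' theorem it has period $p^e$ for some $e\geq1$.

Suppose that $T_q(\alpha;\varphi)$ is algebraic, and choose $j$ with $\varphi_j\neq0$. By Lemma \ref{l: dissection} the pair $(\alpha_j,q^p)$ is regular and $T_{q^p}(\alpha_j;\varphi_j)$ is algebraic. The function $\varphi_j$ has period $p^{e-1}$. After $e$ steps of this kind the periodic function is a nonzero constant. We arrive at an element $\beta\in K\setminus K^p$ for which $T_{q^{p^e}}(\beta)$ is algebraic. This contradicts Proposition \ref{p: base case}. \qed

\section{Series with exponents of higher degree}\label{s: higher}
We again allow $p$ to be any prime.

\subsection{A criterion for sums of units}
Over number fields, Corvaja and Zannier \cite{Corvaja-Zannier} used the subspace theorem to treat sums of $S$-units, such as lacunary series at algebraic points. The criterion below allows the valuations of the terms to grow polynomially. Its proof is a variant of the Wronskian argument of Brownawell--Masser \cite{Brownawell-Masser} and Voloch \cite{Voloch-diagonal}.

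\begin{theorem}\label{t: criterion}
Let $K$ be a global field and let $u_0,u_1,\dots$ lie in a finitely generated subgroup of $K^\times$. Assume the following.
\begin{enumerate}
\item We have $\big(v(u_{n+1})-v(u_n)\big)/n\to\infty$ as $n\to\infty$.
\item There is a $\delta>0$ such that, for every power $S$ of $p$, the integers $v(u_n)$ occupy at least $\delta S$ classes modulo $S$.
\end{enumerate}
Then $f=\sum_{n\geq0}u_n$ is transcendental.
\end{theorem}
\begin{proof}
Suppose that $f$ is algebraic. We may replace $K$ with $K(f)$, as this does not change $K_v$. Fix $x\in K\setminus K^p$, and let $c$ and $\Sigma_x$ be as in Lemma \ref{l: poles}. Enlarge $c$ so that $w(\Lambda_{S,r}(f))\geq-c$ for all $w$, $S$ and $r$. Let $\Sigma$ be a finite set of places containing $v$, $\Sigma_x$, the poles of $f$, and the zeros and poles of all the $u_n$. Put $C=c\sum_{w\in\Sigma}\deg w$. Neither $c$ nor $C$ depends on $S$.

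For $\xi\in\bigwedge^jK^{\oplus S}$, let $w(\xi)$ be the least valuation at $w$ of a coordinate of $\xi$ in the standard basis. Then $w(\xi\wedge\xi')\geq w(\xi)+w(\xi')$. Suppose that $\xi\neq0$, that $g\in K^\times$ has its zeros and poles in $\Sigma$, and that
\begin{equation}\label{eq: local bounds}
w(\xi)\geq\frac{w(g)}S-cj\quad(w\in\Sigma),\qquad w(\xi)\geq0\quad(w\notin\Sigma).
\end{equation}
The product formula, applied to $g$ and to one nonzero coordinate of $\xi$, then gives
\begin{equation}\label{eq: product formula}
v(\xi)\leq\frac{v(g)}S+Cj.
\end{equation}

Let $S$ be large and put $U_n=\Lambda_S(u_n)$. Let $n_1<\dots<n_m$ be the indices $n$ for which $U_n$ is not in the $K$-span of $U_0,\dots,U_{n-1}$. By hypothesis (2) and Lemma \ref{l: coordinates} we have $\delta S\leq m\leq S$. Define $\xi_0=g_0=1$ and
\[
\xi_j=U_{n_1}\wedge\dots\wedge U_{n_j},\qquad g_j=u_{n_1}\cdots u_{n_j}\qquad(1\leq j\leq m).
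\]
Each $\xi_j$ is nonzero, and by Lemma \ref{l: poles} the pair $(\xi_j,g_j)$ satisfies \eqref{eq: local bounds}. The same lemma shows that the numbers
\[
\varepsilon_j=v(\xi_j)-v(\xi_{j-1})-\frac{v(u_{n_j})}S+c
\]
are nonnegative. By \eqref{eq: product formula} for $(\xi_m,g_m)$, their sum is at most $(C+c)m$. We can therefore fix an index $j>m/2$ with $\varepsilon_j\leq2(C+c)$. Put $n=n_j$, and note that
\begin{equation}\label{eq: n large}
n\geq j-1>\frac{\delta S}2-1.
\end{equation}

Consider $\zeta=\xi_{j-1}\wedge\Lambda_S(f)\in\bigwedge^jK^{\oplus S}$. For $k<n$ the vector $U_k$ lies in the span of $U_{n_1},\dots,U_{n_{j-1}}$. Since $\Lambda_S$ is continuous, we obtain the $v$-adically convergent expansion
\[
\zeta=\xi_j+\sum_{k>n}\xi_{j-1}\wedge U_k .
\]
For $k>n$ we have
\[
v(\xi_{j-1}\wedge U_k)-v(\xi_j)\geq\frac{v(u_k)-v(u_n)}S-\varepsilon_j .
\]
By hypothesis (1) and \eqref{eq: n large}, the right side is positive for all $k>n$ once $S$ is large enough. Thus $\zeta\neq0$ and
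\[
v(\zeta)=v(\xi_j)\geq\frac{v(g_j)}S-cj.
\]
On the other hand, the pair $(\zeta,g_{j-1})$ satisfies \eqref{eq: local bounds}, so $v(\zeta)\leq v(g_{j-1})/S+Cj$. Since $g_j=g_{j-1}u_n$, the two bounds give
\[
v(u_n)\leq(C+c)jS\leq(C+c)S^2.
\]
Hypothesis (1) implies that $v(u_n)/n^2\to\infty$. By \eqref{eq: n large} this is a contradiction for large $S$.
\end{proof}

\begin{remark}
The second hypothesis cannot be dropped. The series $f=\sum t^{p^n}$ satisfies the first, and $f-f^p=t$.
\end{remark}

\subsection{Proof of Theorem \ref{t: higher degree}}
Let $K=\F_p(\alpha_1,\dots,\alpha_d)$ and $u_n=\prod_i\alpha_i^{\binom ni}$. Then $v(u_n)=P(n)$, where $P(X)=\sum_iv(\alpha_i)\binom Xi$. This polynomial has degree $d\geq3$ and positive leading coefficient, so the first hypothesis of Theorem \ref{t: criterion} holds.

To check the second, put $Q=d!\,P\in\Z[X]$. Choose an integer $n_0\geq0$ with $Q'(n_0)\neq0$, and let $p^b$ be the exact power of $p$ dividing $Q'(n_0)$. If $n\neq n'$ are both congruent to $n_0$ modulo $p^{b+1}$, then
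\[
\frac{Q(n)-Q(n')}{n-n'}\equiv Q'(n_0)\pmod{p^{b+1}},
\]
so this quotient is exactly divisible by $p^b$. It follows that $Q$ takes distinct values modulo $S$ at the integers $n_0+p^{b+1}i$ with $0\leq i<S/p^{2b+1}$. The same is then true of $P$. Hence the second hypothesis holds with $\delta=p^{-2b-1}$, and Theorem \ref{t: criterion} shows that $f_d(\alpha_1,\dots,\alpha_d)$ is transcendental. \qed

\end{document}
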